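\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\vr}[1]{\mathsf{#1}}
\newcommand{\vb}[1]{\bar{\mathsf{#1}}}
\newcommand{\op}[1]{\mathbf{#1}}
\newcommand{\mv}[2]{[#1\rightleftarrows #2]}
\newcommand{\tmv}[2]{\langle #1\rightleftarrows #2\rangle}
\newcommand{\rep}[1]{\op{repeat}\{#1\}}
\newcommand{\alt}{\ \op{or}\ }
\newcommand{\edge}[1]{\xrightarrow{\,#1\,}}

\title{Reachability in Reversible Petri Nets with Data\\ is Ackermann-Complete}
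\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that reachability in reversible Petri nets with unordered data is Ackermann-complete. The problem is in $\FF_{d+O(1)}$ for nets with $d$ places, and it is $\FF_k$-hard with $14k+21$ places. Consequently, membership in polynomial ideals that are invariant under the infinite symmetric group is not primitive recursive.
\end{abstract}

\section{Introduction}
A Petri net is reversible if each of its transitions can also be fired backwards. Such a net is a presentation of a commutative semigroup, and its reachability problem is the membership problem for an ideal generated by differences of monomials. This problem is ExpSpace-complete~\cite{CLM76,MM82}, which is the source of the classical lower bound for polynomial ideals. Reversibility thus makes a large difference, since reachability in arbitrary Petri nets is Ackermann-complete~\cite{LS19,Ler21,CO21}.

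\medskip

Both the nets and the ideals have a symmetric infinite version. In a Petri net with unordered data~\cite{LNORW08}, each token carries a value from an infinite set, and transitions compare values for equality. In a symmetric ideal, the variables form a matrix with finitely many rows and infinitely many columns, and the ideal is closed under permutations of the columns. These ideals are finitely generated up to symmetry~\cite{Coh67,AH07,HS12}, and membership is decided by equivariant Gr\"obner bases~\cite{BD11,HKL18}. Ghosh and Lasota~\cite{GL24} extended this theory and deduced that reachability is decidable for reversible nets with data. For unordered data, Kami\'nski and Lasota~\cite{KL24} gave a second procedure, which decides the more general problem of mutual reachability.

\medskip

The complexity of the two problems has remained open. The procedures above terminate by well-foundedness arguments, and to our knowledge the only lower bound is the ExpSpace one, inherited from finitely many variables. Without reversibility, coverability in nets with unordered data is Ackermann-hard~\cite{LT17} and belongs to $\FF_{\omega\cdot2}$~\cite{LS16}. That hardness passes to mutual reachability~\cite{KL24}, but it gives nothing for reversible nets or for ideals.

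\medskip

\textbf{Contributions}. We show that reachability and coverability in reversible nets with unordered data are $\FF_\omega$-complete. They are primitive recursive for every fixed number of places, at a level of the fast growing hierarchy that is linear in this number. Hence membership in symmetric ideals is $\FF_\omega$-hard over every field, and it is $\FF_\omega$-complete for differences of monomials.

\medskip

The lower bound is similar in plan to that of Leroux~\cite{Ler21}. The Tower lower bound for Petri nets~\cite{CLLLM19} composes amplifiers, each of which turns zero tests on bounded counters into zero tests for a larger bound, and each of which has its own counters. Leroux reaches Ackermann by iterating amplification on the \emph{same} counters, as many times as the bound already obtained, at the price of a constant number of counters per level of the hierarchy. The constructions of Czerwi\'nski and Orlikowski~\cite{CO21} and of Lasota~\cite{Las22} share this plan.

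In~\cite{Ler21} the iteration is certified by an inequality, which a faulty step makes strict and which no later step can repair. No such argument is available when every step can be undone. We keep the successive iterates on different data instead, and we let the ruler that counts the iterations check the address of a datum at each access. The data are created one by one, and the part already built certifies that each new datum is fresh. Running a subroutine forwards and then backwards is the technique of~\cite{CLM76,MM82}, and the use of data to store the counters of a tower of bounds goes back to~\cite{LNORW08,LT17}.

\medskip

The upper bound combines Rackoff's induction~\cite{Rac78} with unbounded supplies of data, similar to those used in~\cite{LS16}. The new point is that in a reversible net a short run either reaches its target or enlarges the supply. The last step, from coverability to reachability, uses a variant of the linear algebra of~\cite{HLT17}.

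\medskip

\textbf{Outline}. Sections~\ref{sec:fast} and~\ref{sec:nets} recall the complexity classes and the model. Section~\ref{sec:prog} introduces programs that run against a ruler, and Section~\ref{sec:loop} shows how they repeat an action an exact number of times. Amplifiers are defined in Section~\ref{sec:amp} and iterated in Section~\ref{sec:iter}. Section~\ref{sec:sim} uses them to simulate counter machines. Section~\ref{sec:short} bounds the length of covering runs, and Section~\ref{sec:reach} derives an algorithm for reachability. The main theorems are in Section~\ref{sec:main}.

\section{Fast Growing Functions}\label{sec:fast}
Let $F_0(n)=n+1$, $F_{k+1}(n)=F_k^{n+1}(n)$ and $F_\omega(n)=F_{n+1}(n)$. We use the associated complexity classes $\FF_k$ and $\FF_\omega$ of~\cite{Sch16}. A problem is in $\FF_\omega$ if it is decidable in time $F_\omega(p(n))$ for a primitive recursive $p$. An $\FF_\omega$-hard problem is not primitive recursive. We rely on two known results. The first one is the usual simulation of time-bounded Turing machines by counter machines.

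\begin{fact}[see~\cite{Sch16}]\label{fact:minsky}
The following problem is $\FF_k$-hard for every $k\geq3$, and $\FF_\omega$-hard when $k$ is part of the input. We are given $n\geq1$ in unary and a deterministic two-counter machine whose run from zero counters halts and keeps the counters at most $F_k(n)$. The question is whether this run ends in the accepting state.
\end{fact}

A sequence $x_0,x_1,\ldots$ in $\N^d$ is \emph{bad} if $x_i\not\leq x_j$ whenever $i<j$.

\begin{fact}[\cite{FFSS11}, see also~\cite{Sch16}]\label{fact:dickson}
Fix an increasing elementary function $G$. Let $L(d,n)$ be the maximal length of a bad sequence in $\N^d$ such that the entries of $x_i$ are at most $G^{i+1}(n)$. Then $L(d,n)\leq F_\omega(p(d+n))$ for a primitive recursive $p$. For fixed $d$, it is bounded by a function at level $d+O(1)$ of the fast growing hierarchy.
\end{fact}

\section{Reversible Data Nets}\label{sec:nets}
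Let $\A$ be a countably infinite set of \emph{data} and let $P$ be a finite set of \emph{places}. A \emph{configuration} is a function $c:\A\to\N^P$ that is zero almost everywhere. We call $c(a)$ the \emph{type} of $a$, and we also view $c$ as a finite multiset of \emph{tokens} $(p,a)$. We write $u@a$ for the configuration that gives type $u$ to $a$ and type zero to all other data. Permutations of $\A$ act on configurations, and we call them \emph{renamings}.

\medskip

A \emph{(reversible data) net} is a finite set of \emph{rules} $\alpha\rightleftarrows\beta$, where $\alpha$ and $\beta$ are configurations. An \emph{instance} of this rule is $\theta\alpha\rightleftarrows\theta\beta$ for a renaming $\theta$. In particular, distinct data of a rule always stand for distinct data. A \emph{step} goes from $c+\theta\alpha$ to $c+\theta\beta$ or conversely, and it \emph{touches} the data that occur in the instance. A \emph{run} is a sequence of steps, and $c\equiv c'$ means that some run goes from $c$ to $c'$. We say that $c$ \emph{covers} $z$ if $c\equiv c'$ for some $c'\geq z$. Given a net and two configurations $u,v$, the \emph{reachability problem} asks whether $u\equiv v$, and the \emph{coverability problem} asks whether $u$ covers $v$. Numbers are written in unary.

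\medskip

Let $\Bbbk$ be a field. An ideal of $\Bbbk[X_{p,a}\mid p\in P,\ a\in\A]$ is \emph{symmetric} if it is closed under renamings. Its \emph{membership problem} asks whether a given polynomial lies in the least symmetric ideal that contains finitely many given polynomials. A configuration $c$ defines a monomial $X^c$, and the correspondence of~\cite{MM82} holds as in the finite case (see also~\cite{GL24}).

\begin{lemma}\label{lem:ideal}
Let $I$ be the least symmetric ideal that contains $X^\alpha-X^\beta$ for every rule $\alpha\rightleftarrows\beta$. Then $u\equiv v$ if, and only if, $X^u-X^v\in I$.
\end{lemma}
\begin{proof}
A run writes $X^u-X^v$ as a telescoping sum of multiples of generators. Conversely, consider the linear map that sends each monomial to its class, in the vector space whose basis is the set of classes of $\equiv$. It vanishes on $I$.
\end{proof}

\section{Programs}\label{sec:prog}
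Most of our construction is written in a small language whose actions involve a single datum. We call its places \emph{counters}, and we write vectors as products: $\vr h\vr w^3$ has one token $\vr h$ and three tokens $\vr w$.

\medskip

A \emph{program} is a finite graph whose vertices are called \emph{states}. Each edge is labelled by a \emph{move} $\mv u{u'}$, where $u$ and $u'$ are nonzero vectors, or by one of the \emph{queries} $\op{succ}$, $\op{zero}$, $\op{max}$. A program runs against a \emph{ruler} of some length $N\in\N$, which is an external variable with a \emph{position} in $\{0,\ldots,N\}$. A \emph{valuation} consists of a configuration and a position. The data of nonzero type are its \emph{processes}. A \emph{situation} is a state together with a valuation. When we omit the position, it is $0$.

An edge from $q$ to $q'$ links $(q,V)$ and $(q',V')$ in the following cases.
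\begin{itemize}
\item For $\mv u{u'}$, the valuation $V'$ comes from $V$ by replacing $u$ with $u'$ on one process.
\item For $\op{succ}$, it comes from $V$ by adding $1$ to the position.
\item For $\op{zero}$ and $\op{max}$, we have $V'=V$, and the position is $0$ and $N$ respectively.
\end{itemize}
Links are \emph{undirected}, and paths may follow them either way. Since both sides of a move are nonzero, connected situations have the same processes.

\medskip

A \emph{gadget} is a part of a program with two distinct \emph{ends} $q$ and $q'$, whose other states occur nowhere else. A \emph{passage} is a path in the gadget that begins and finishes at an end and meets no end in between. It \emph{crosses} the gadget if these two ends differ. The gadget \emph{realizes} a relation $R$ on a set of valuations if two conditions hold. Every passage that begins with a valuation of this set either returns to its first situation, or joins $(q,V)$ and $(q',V')$ for some $(V,V')\in R$. Conversely, every pair of $R$ is joined by a passage. Such a gadget can be treated as a single edge.

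We write $E;E'$ for series composition, and $E^{-1}$ for $E$ with its ends exchanged. Each occurrence of a gadget has its own inner states.

\section{Loop Exactly}\label{sec:loop}
The loops of~\cite{Ler21} are executed at most a given number of times. With a ruler we can ask for an exact number. Given sequences of moves $E_1,\ldots,E_r$, the gadget $\rep{E_1\alt\cdots\alt E_r}$ has the following edges, where $j$ ranges over $\{1,\ldots,r\}$:
\[
q\edge{\op{zero}}q_1\qquad
q_1\edge{E_j}q_2\qquad
q_2\edge{\op{succ}}q_1\qquad
q_2\edge{\op{max}}q_3\qquad
q_3\edge{\op{succ}}q_3\qquad
q_3\edge{\op{zero}}q'
\]
Intuitively, one alternative is executed at each position of the ruler, and the ruler is then rewound. The \emph{count} of a path is the number of its forward crossings of the $E_j$ minus the number of its backward crossings.

\begin{lemma}\label{lem:repeat}
A passage begins and finishes at position $0$. Its count is $N+1$ if it goes from $q$ to $q'$, and $0$ if it returns to the same end. Conversely, any $N+1$ successive forward crossings of the $E_j$ extend to a passage from $q$ to $q'$.
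\end{lemma}
\begin{proof}
At position $i$, give the value $0$ to $q$, the value $i$ to $q_1$, the value $i+1$ to $q_2$, and the value $N+1$ to $q_3$ and $q'$. Queries preserve this value, and a forward crossing of $E_j$ increases it by one. For the converse, insert $\op{succ}$ between the crossings, and rewind at $q_3$.
\end{proof}

Suppose that all tokens of a counter $\vr c$ are on one process, and that there is no token $\vr z$. By Lemma~\ref{lem:repeat}, the gadget
\[
\op{full}(\vr c)~=~\rep{\mv{\vr c}{\vr z}};\ \rep{\mv{\vr c}{\vr z}}^{-1}
\]
realizes the test $\vr c\geq N+1$ and leaves the valuation unchanged. This gives us a second ruler. Let
\[
Z_{\op{succ}}=\mv{\vb w}{\vr w}\qquad Z_{\op{zero}}=\op{full}(\vb w)\qquad Z_{\op{max}}=\op{full}(\vr w)
\]
and suppose that one process carries $\vr w^i\vb w^{N+1-i}$ and that no other process has these counters. Then the three gadgets realize the three queries on a ruler of length $N+1$ with position $i$. The original ruler is at position $0$ before and after each of them.

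\section{Amplifiers}\label{sec:amp}
An amplifier uses a ruler of length $N$ to offer a longer one. It needs one process for each additional unit of length. It does not create these processes, but receives them from outside.

\medskip

Formally, let $f:\N\to\N$ satisfy $f(N)>N$. An \emph{$f$-amplifier} is a program with two distinguished counters $\nu$ and $\vr h$, and ten distinct states called \emph{ports}. The ports are $o^-$ and $o^+$ for $o\in\{\op{succ},\op{zero},\op{max},\op{init},\op{grow}\}$. For each $N$, the amplifier comes with a set of \emph{frames over $N$}, which is closed under renaming. A frame $\sigma$ has a \emph{length} $K>N$ and is a sequence $\sigma_0,\ldots,\sigma_K$ of distinct configurations with the same $K-N$ processes. They have no token $\nu$. They have exactly one token $\vr h$, always on the same process, called the \emph{header}.

A process of type $\nu$ is a \emph{blank}. The \emph{growth situations} are
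\[
(\op{init}^-,\nu@a)\qquad(\op{init}^+,\sigma_0)\qquad(\op{grow}^-,\sigma_0+\nu@a)\qquad(\op{grow}^+,\sigma_0)
\]
where $\sigma$ is a frame over $N$ and $a$ is not a process of $\sigma$. We require three properties of the program, run against a ruler of length $N$.
\begin{description}
\item[(A1)] For a frame $\sigma$ of length $K$, the following pairs are connected: $(\op{succ}^-,\sigma_i)$ and $(\op{succ}^+,\sigma_{i+1})$ for $i<K$; $(\op{zero}^-,\sigma_0)$ and $(\op{zero}^+,\sigma_0)$; $(\op{max}^-,\sigma_K)$ and $(\op{max}^+,\sigma_K)$. Apart from these pairs, a situation $(o^\pm,\sigma_i)$ where $o$ is a query is connected to no other situation at a port.
\item[(A2)] A situation at a port that is connected to a growth situation is a growth situation.
\item[(A3)] There are frames $\sigma^{N+1},\ldots,\sigma^{f(N)}$, with $\sigma^K$ of length $K$, such that $(\op{init}^+,\sigma^{N+1}_0)$ is connected to some $(\op{init}^-,\nu@a)$, and each $(\op{grow}^+,\sigma^{K+1}_0)$ is connected to some $(\op{grow}^-,\sigma^K_0+\nu@a)$.
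\end{description}
Growth may stop early. Every frame is a correct ruler, and the length $f(N)$ can be attained.

\begin{lemma}\label{lem:base}
There is an $F_0$-amplifier with five counters.
\end{lemma}
\begin{proof}
Join $o^-$ to $o^+$ by $Z_o$ for each query $o$. Join $\op{init}^-$ to $\op{init}^+$ by $\mv\nu{\vr h};\rep{\mv{\vr h}{\vr h\vb w}}$, and leave the ports of $\op{grow}$ isolated. The frames have length $N+1$ and are given by $\sigma_i=(\vr h\vr w^i\vb w^{N+1-i})@a$. The three properties follow from Section~\ref{sec:loop}.
\end{proof}

\section{Iterating an Amplifier}\label{sec:iter}
In this section we turn an $f$-amplifier $A$ into an amplifier $A'$ for $N\mapsto f^{N+1}(N+1)$. The program $A'$ stacks up to $N+1$ frames of $A$. The lowest one runs against the ruler of the gadgets $Z_o$, and each of the others runs against the frame below it. All of them share the counters and the states of $A$.

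We add fourteen fresh counters
\[
\nu',\ \vr h',\ \vr w,\ \vb w,\ \vr z,\ \vr x,\ \vb x,\ \vr y,\ \vb y,\ \vr m,\ \vr t,\ \vb t,\ \vr r,\ \vb r
\]
of which $\nu'$ and $\vr h'$ are the distinguished counters of $A'$. The gadgets $\op{full}$ and $Z_o$ now refer to the fresh $\vr w,\vb w,\vr z$. A valuation is \emph{tidy} if its position is $0$ and the following holds.
\begin{itemize}
\item One process, the \emph{root}, has type $\vr h'\vr w^j\vb w^{N+1-j}\vr x^s\vb x^{N+1-s}$, and no other process has any of these five counters. We call $s$ the \emph{index}.
\item Each process that has a counter of $A$ carries exactly $\vr t^k\vb t^{N+1-k}$ on the counters $\vr t,\vb t$, for some $1\leq k\leq N+1$. We call $k$ its \emph{tag}.
\item There is no token $\vr m,\vr y,\vb y,\vr z$. There is at most one token $\nu'$, which is then alone on its process.
\end{itemize}

We first restrict a move to the processes whose tag is the index. For nonzero vectors $u,u'$ over $\vr r,\vb r$ and the counters of $A$, each containing a counter of $A$, let
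\begin{align*}
\op{strip}&~=~\rep{\mv{\vr m\vr t}{\vr m};\mv{\vr x}{\vr y}\alt\mv{\vr m\vb t}{\vr m};\mv{\vb x}{\vb y}}\\
\tmv u{u'}&~=~\mv u{\vr m};\ \op{strip};\ \op{strip}^{-1};\ \mv{\vr m}{u'}\\
\op{enrol}&~=~\mv{\nu'}{\vr m};\ \rep{\mv{\vr x}{\vr y}\alt\mv{\vb x}{\vb y}};\ \op{strip}^{-1};\ \mv{\vr m}{\nu}
\end{align*}
The token $\vr m$ marks the chosen process. The gadget $\op{strip}$ removes its tag and compares it with the index, and $\op{strip}^{-1}$ writes the index back as a tag.

\begin{lemma}\label{lem:tag}
On tidy valuations, $\tmv u{u'}$ realizes the move $\mv u{u'}$ restricted to the processes whose tag is the index.

Let $V$ be tidy, with index $s\geq1$ and with a process $a$ of type $\nu'$. Let $V'$ be obtained by giving $a$ the type $\nu\vr t^s\vb t^{N+1-s}$, and assume that no other process with tag $s$ contains $\nu$. Then $\op{enrol}$ realizes the relation $\{(V,V')\}$, for passages that begin with $V$ at its first end or with $V'$ at its second end.
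\end{lemma}
\begin{proof}
During a passage there is a single token $\vr m$, and it stays on the same process. We also have $\vr x+\vr y=s$ and $\vb x+\vb y=N+1-s$ throughout. By Lemma~\ref{lem:repeat}, $\vr y+\vb y$ is $0$ at the first end of each loop and $N+1$ at its second end. So $\vr y=\vb y=0$ at the first end, and $\vr x=\vb x=0$ at the second.

In $\op{strip}$, the marked process loses one $\vr t$ for each token $\vr y$ created, and one $\vb t$ for each token $\vb y$ created. Hence a passage that returns to the same end changes nothing. A forward crossing removes exactly $\vr t^s\vb t^{N+1-s}$, and a backward crossing adds it. For a process with tag $k$, the removal is possible if, and only if, $k\geq s$ and $N+1-k\geq N+1-s$, that is, $k=s$. Both claims follow by composition.
\end{proof}

We now define $A'$. It contains one copy of the graph of $A$, in which each move $\mv u{u'}$ is replaced by $\tmv u{u'}$, and each query $o$ is replaced by
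\[
\mv{\vr x}{\vb x};\ \op{call}(o);\ \mv{\vb x}{\vr x}
\]
We write $o^\pm_A$ for the ports of this copy and $o^\pm$ for the ports of $A'$. For each query $o$, the ports $o^-$ and $o^+$ are joined by $\op{call}(o)$.

It remains to define the calls. Number their occurrences from $0$ to $J$, and let $\lambda_j=\vr r^j\vb r^{J-j}$. These \emph{labels} are pairwise incomparable. If the $j$th occurrence is $\op{call}(o)$ and has ends $p$ and $p'$, then it consists of three edges:
\[
p\edge{\op{full}(\vb x);\,Z_o}p'\qquad\qquad
p\edge{\tmv{\vr h}{\vr h\lambda_j}}o^-_A\qquad\qquad
p'\edge{\tmv{\vr h}{\vr h\lambda_j}}o^+_A
\]
At index $0$ the call is answered by the root. At a positive index it writes its return address on the header of the current frame, and it enters $A$. Finally, $A'$ has the following edges for growth:
\begin{gather*}
\op{init}^-\edge{\mv{\nu'}{\vr h'};\ \rep{\mv{\vr h'}{\vr h'\vb w\vb x}}}\op{init}^+\\
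\op{grow}^-\edge{\mv{\vr x}{\vr x};\ \op{enrol}}\op{grow}^-_A\qquad\qquad
\op{grow}^+_A\edge{\mv{\vr x}{\vr x}}\op{grow}^+\\
\op{grow}^-\edge{\mv{\vb x}{\vr x};\ \op{enrol}}\op{init}^-_A\qquad\qquad
\op{init}^+_A\edge{\mv{\vr x}{\vr x}}\op{grow}^+
\end{gather*}
So a new blank either extends the top frame or starts a new frame. The move $\mv{\vr x}{\vr x}$ checks that the index is positive.

\medskip

A \emph{tower} of height $s\leq N+1$ is a sequence $\sigma^1,\ldots,\sigma^s$ of frames of $A$ with disjoint processes, where $\sigma^k$ is a frame over $K_{k-1}$ of length $K_k$, and $K_0=N+1$. A tidy valuation \emph{displays} this tower at position $i\leq K_s$ in the following cases. For $s=0$, the root has $\vr w=i$. For $s\geq1$, the root has $\vr w=0$, and the processes with tag $k\leq s$ carry, apart from their tags, exactly $\sigma^k_0$ if $k<s$ and $\sigma^s_i$ if $k=s$. Nothing is required of the index or of the higher tags.

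Calls are recursive. For a call entered with index $s$, we therefore let a passage last until the path is back at an end of this occurrence \emph{with index $s$}.

\begin{lemma}\label{lem:call}
Consider the tidy valuations that display a given tower of height $s$.
\begin{enumerate}
\item[(a)] At index $s$, every occurrence of $\op{call}(o)$ realizes the query $o$ on a ruler of length $K_s$, whose position is the displayed one. It changes nothing else, and a path that enters it meets no port of $A'$ before its passage finishes.
\item[(b)] At index $s+1$, and until the path leaves it through a port, the copy of $A$ acts on the processes with tag $s+1$ exactly as $A$ does against this ruler.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $s$, item (b) follows from (a). Indeed, moves act on the right processes by Lemma~\ref{lem:tag}, and a query lowers the index to $s$, performs a call, and restores the index.

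We prove (a) by induction. If $s=0$, no process has the index as its tag, so the last two edges of the call are blocked. The test $\op{full}(\vb x)$ succeeds, and $Z_o$ realizes the query.

If $s\geq1$, then $\op{full}(\vb x)$ fails and the first edge cannot be crossed. So the path writes $\lambda_j$ on the header of $\sigma^s$ and arrives at $o^-_A$ or $o^+_A$. At this point the tower of height $s-1$ is displayed at position $0$. By (b) for that tower, the path now follows a path of $A$ from $(o^\pm,\sigma^s_i)$, against a ruler of length $K_{s-1}$. It can leave the copy of $A$ only at a port. By (A1), whenever it is at a port, it is in its initial situation or in the one that the query $o$ pairs with it. In both cases the lower tower is at position $0$. The header carries exactly $\lambda_j$ on $\vr r,\vb r$, so the only way out is to erase this label. This leads to $p$ from $o^-_A$ and to $p'$ from $o^+_A$. Conversely, (A1) provides a path for each pair of the query.
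\end{proof}

\begin{lemma}\label{lem:iter}
The program $A'$ is an amplifier for $N\mapsto f^{N+1}(N+1)$.
\end{lemma}
\begin{proof}
A frame $\sigma'$ of $A'$ is given by a root and a tower, of some height $s$. The configuration $\sigma'_i$ has index $s$, displays the tower at position $i$, and has no other process. The length of $\sigma'$ is $K_s$, and it has $1+\sum_{k=1}^s(K_k-K_{k-1})=K_s-N$ processes. Property (A1) is Lemma~\ref{lem:call}(a).

We turn to (A2). The gadget between $\op{init}^-$ and $\op{init}^+$ turns a blank into a frame of height $0$. From $\sigma'_0$, its loop can be crossed backwards only if $\vb x=N+1$. Then the height is $0$, and the root is turned back into a blank.

For $\op{grow}$, call a situation \emph{intermediate} if it is at a port of the copy of $A$ and, for some $s\geq1$, the following holds. It is tidy with index $s$, and it displays a tower of height $s-1$ at position $0$. The processes with tag $s$ carry no label and form a growth situation of $A$ over $K_{s-1}$ at that port. There is no other process.

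By Lemma~\ref{lem:tag}, the four edges at $\op{grow}^\pm$ lead from growth situations of $A'$ to intermediate situations. They also lead back from intermediate situations to growth situations of $A'$: the tower has height $s-1$ if we leave from $\op{init}_A^-$, and height $s$ otherwise. By Lemma~\ref{lem:call}(b) and (A2) for $A$, a path inside the copy of $A$ that starts from an intermediate situation meets ports only in intermediate situations. This proves (A2).

For (A3), create the root. Then, for $s=1,\ldots,N+1$, start the frame $\sigma^s$ and let it grow to the length $K_s=f(K_{s-1})$, using (A3) for $A$. Each blank adds one to the length, and the last length is $f^{N+1}(N+1)$.
\end{proof}

\begin{corollary}\label{cor:amp}
We can compute in time $2^{O(k)}$ an $f_k$-amplifier $A_k$ with $14k+5$ counters, where $f_k\geq F_k$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:iter} $k$ times to the amplifier of Lemma~\ref{lem:base}. Each application multiplies the number of edges by a constant, and the size of a label is at most the number of calls. By induction, $f_{k+1}(N)=f_k^{N+1}(N+1)\geq F_k^{N+1}(N)$.
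\end{proof}

\section{Simulating Counter Machines}\label{sec:sim}
We now build a net that supplies $A_k$ with fresh data and then runs a machine $M$ as in Fact~\ref{fact:minsky}. We allow the net to have states and \emph{plain} places, whose tokens carry no data. Both are stored on one extra datum $a_0$. If the states are numbered from $0$ to $Q$, the $j$th one is coded by $j$ tokens on one new place and $Q-j$ tokens on another. Every rule has such a code on both sides, and this forces $a_0$ to play the same role in every step.

\medskip

The amplifier $A_k$ runs against a ruler of length $n$, kept in two plain places with $\vr p+\vb p=n$. Its queries $\op{succ}$, $\op{zero}$ and $\op{max}$ become $\mv{\vb p}{\vr p}$, $\mv{\vb p^n}{\vb p^n}$ and $\mv{\vr p^n}{\vr p^n}$, and its moves become rules $u@a\rightleftarrows u'@a$. By a process we still mean a datum that has a counter of $A_k$.

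In the program below, each occurrence of $\op{init}$, $\op{grow}$ or a query $o$ stands for a private copy of the graph of $A_k$, attached by the two corresponding ports. When $A_k$ holds a frame of length $K$, property (A1) shows that the queries act on a ruler of length $K$. So the loops have count $K+1$, since the proof of Lemma~\ref{lem:repeat} does not depend on the form of the alternatives. The places $\vr e,\vr f,\vr f'$ carry data, the other new places are plain, and $a\neq b$.
\[
\begin{array}{l}
\mathit{start}\edge{\op{init}}q_0\edge{\mv0{\vr e@b}}q_1\\[4pt]
q_1\edge{\rep{\mv{\vr f@a+\vr e@b}{\vr f'@a+\vr e@b}\alt\mv{\vr g}{\vr g'}}}q_2\\[4pt]
q_2\edge{\mv{\vr e@b}{(\nu\vr f')@b}}q_3\edge{\op{grow}}q_4\\[4pt]
q_4\edge{\rep{\mv{\vr f'@a}{\vr f@a}\alt\mv{\vr g'}{\vr g}}}q_0\\[4pt]
q_0\edge{\rep{\mv0{\vb c_1\vb c_2}}}q_M
\end{array}
\]
The token $\vr e$ proposes a candidate, and the first loop compares it with every process. The state $q_M$ is the initial state of $M$. An increment, a decrement and a zero test of the $j$th counter of $M$ become $\mv{\vb c_j}{\vr c_j}$, $\mv{\vr c_j}{\vb c_j}$ and $\op{full}(\vb c_j)$. The accepting state has no instruction, and we give it the loop $\mv{\vr{no}}{\vr{yes}}$.

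The source $u$ is in state $\mathit{start}$. It has the plain tokens $\vb p^n\vr g^{n+1}\vr{no}$ and one datum of type $\nu\vr f$. The target $v$ is the same, with $\vr{yes}$ in place of $\vr{no}$. Counting the scratch place of $\op{full}$ and the two places for the states, we have added sixteen places. No rule involves more than three data.

\begin{lemma}\label{lem:sim}
If $M$ accepts, then $u\equiv v$. Otherwise, no configuration reachable from $u$ has a token $\vr{yes}$.
\end{lemma}
\begin{proof}
We claim that the reachable configurations at the following states have the form listed below, where $\sigma$ is a frame over $n$ and $K$ is its length. In each case $\vr p=0$, and each process has exactly one token $\vr f$ or $\vr f'$. We say that the configuration is \emph{unprimed} if these are all $\vr f$ and $\vr g=n+1$, and \emph{primed} if they are all $\vr f'$ and $\vr g'=n+1$. Apart from $\vr{no}$ or $\vr{yes}$, there are no further tokens on the new places.
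\begin{center}
\begin{tabular}{ll}
$\mathit{start}$ & one blank, unprimed\\
$q_0$ & $\sigma_0$, unprimed\\
$q_1$ & $\sigma_0$, unprimed, and one $\vr e$ on some datum\\
$q_2$ & $\sigma_0$, primed, and one $\vr e$ on a datum that is not a process\\
$q_3$ & $\sigma_0$ and one blank, primed\\
$q_4$ & $\sigma_0$, primed\\
states of $M$ & $\sigma_0$, unprimed, and $\vr c_j+\vb c_j=K+1$ for $j=1,2$
\end{tabular}
\end{center}

We check that each gadget preserves this description in both directions. For $\op{init}$ and $\op{grow}$ we use (A2), and the fact that moves preserve the set of processes. In the first two loops there are exactly $(K-n)+(n+1)=K+1$ tokens on $\vr f,\vr f',\vr g,\vr g'$. By Lemma~\ref{lem:repeat}, a crossing changes all of them and a returning passage changes none. The first loop cannot change a token $\vr f$ on the candidate, so it is crossed forwards exactly when the candidate is not a process. The third loop adds $K+1$ to $\vb c_1$ and $\vb c_2$. It can be crossed backwards only when $\vr c_1=\vr c_2=0$. The remaining edges are immediate, and the claim follows.

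Thus the simulation of $M$ is always entered with zero counters, and it follows correct steps of $M$, forwards or backwards. Since $M$ is deterministic, the two configurations of a step either both lead to acceptance or both do not. If $M$ does not accept, the accepting state is therefore never reached.

If $M$ accepts, we use (A3) to build a frame of length $f_k(n)\geq F_k(n)$. We then simulate $M$, replace $\vr{no}$ by $\vr{yes}$, and retrace the run backwards.
\end{proof}

\section{Short Covering Runs}\label{sec:short}
We turn to the upper bound. Fix a net with $d$ places and a configuration $z$. Let $n\geq\max(d,2)$ bound the number of tokens in $z$ and in each rule. So a step touches at most $n$ data, and it needs and changes at most $n$ tokens on each entry.

\medskip

We first assume an unlimited supply of data of certain types. An \emph{extended configuration} is any function $\A\to(\N\cup\{\omega\})^d$. Steps are defined as before, and they leave the entries $\omega$ unchanged. For $m\geq n$, let
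\[
\ell_0=0\qquad\quad \ell_{j+1}=\ell_j+(m\ell_j+m+3)^{2m^2}\qquad\quad g(m)=2m\,\ell_{2m^2}
\]
The function $g$ is elementary.

\begin{lemma}\label{lem:supply}
Let $m\geq n$, let $\Theta$ be a nonempty antichain in $\{0,\ldots,m,\omega\}^d$, and let $S$ be a set of at most $m$ data that contains the data of $z$. Let $e$ be an extended configuration in which every datum outside $S$ has its type in $\Theta$, and every element of $\Theta$ occurs infinitely often. If $e$ covers $z$, then in at most $g(m)$ steps it reaches either a configuration $e'\geq z$, or a configuration with $m$ data outside $S$ whose types are below no element of $\Theta$.
\end{lemma}
\begin{proof}
Call a datum outside $S$ \emph{active} if its type is not an element of $\Theta$. Call a configuration \emph{final} if it is at least $z$ or has at least $m$ active data. We first show that $e$ reaches a final configuration in at most $\ell_{2m^2}$ steps.

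For this purpose we allow one more entry $*$. It behaves like $\omega$ in steps and in comparisons with $z$, but a type that contains $*$ is never in $\Theta$. We consider configurations with finitely many active data, in which every element of $\Theta$ occurs infinitely often. We prove by induction on $j$ that if such a configuration has at least $2m^2-j$ entries $*$ and reaches a final configuration, then it reaches one in at most $\ell_j$ steps.

For $j=0$, at least $2m$ data contain $*$, so at least $m$ are active. For $j+1$, let $H=m\ell_j+m+1$ and take a shortest run to a final configuration. No two of its configurations are equal up to a renaming that fixes $S$ pointwise. Up to such renamings, a non-final configuration is determined by the types on $S$ and the multiset of its fewer than $m$ active types. Hence at most $(H+2)^{2m^2}$ non-final configurations have all their finite entries below $H$. Within that many steps, the run therefore finishes or produces a finite entry that is at least $H$.

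In the second case, replace this entry by $*$. Its datum is active or belongs to $S$, because $H>m$. The rest of the run still leads to a final configuration. By induction, some run of length at most $\ell_j$ does so too. This short run can be executed with the original entry, which stays above $m$. So it ends in a final configuration in that case as well. The induction is complete.

\medskip

Let $\rho$ be a run of length at most $\ell_{2m^2}$ from $e$ to a final configuration. We are done unless it ends with an active datum $a$ whose type $x$ satisfies $x\leq\tau$ for some $\tau\in\Theta$. In that case $x\neq\tau$. Let $\tau_0=e(a)$, and choose a datum $b\notin S$ of type $\tau$ that $\rho$ does not touch.

Execute $\rho$, and then execute it \emph{backwards with $b$ in the role of $a$}. This is possible since $\tau\geq x$. All data other than $a$ and $b$ recover their types. The datum $b$ gets a type $y$ that equals $\tau_0+\tau-x$ on the finite entries of $x$, and $\omega$ elsewhere. As $x$ and $\tau_0$ have the same finite entries, we get $y\geq\tau_0$ and $y\neq\tau_0$. Since $\Theta$ is an antichain, $y$ is below no element of $\Theta$. We repeat this $m$ times, each time with two new data of types $\tau_0$ and $\tau$ in the roles of $a$ and $b$. The total length is at most $g(m)$.
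\end{proof}

An ordinary configuration contains a supply at every scale. For $s\geq n$, let $x\wedge s$ be the vector $x$ with its entries capped at $s$, and let
\[
D_s(c)=\{x\in\N^d\mid c(a)\geq x\wedge s\text{ for at least $s$ data }a\}
\]
This set is downward closed and contains $0$. Moreover, $x\in D_s(c)$ if, and only if, $x\wedge s\in D_s(c)$, and $D_{s'}(c)\subseteq D_s(c)$ for $s'\geq s$. We put $m(s)=(s+1)^{s+1}$ and $G(s)=s\,g(m(s))+m(s)$.

\begin{lemma}\label{lem:scale}
Let $c$ cover $z$ and let $s\geq n$. In at most $g(m(s))$ steps, $c$ reaches a configuration $c'$ such that $c'\geq z$ or $D_s(c')\supsetneq D_{G(s)}(c)$.
\end{lemma}
\begin{proof}
Write $m=m(s)$ and $M=G(s)$. A run of length at most $g(m)$ touches at most $M-m$ data. So every $c'$ that it reaches satisfies $D_s(c')\supseteq D_M(c)$. If $D_s(c)\neq D_M(c)$, we take $c'=c$. Otherwise, call this common set $D$.

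For each $x\in D\cap\{0,\ldots,s\}^d$, replace the entries equal to $s$ by $\omega$, and let $\Theta$ be the set of maximal vectors so obtained. A vector $y$ is below an element of $\Theta$ if, and only if, $y\wedge s\in D$. For $\tau\in\Theta$ we have $\tau\wedge M\in D_s(c)=D_M(c)$. So at least $M$ data of $c$ have a type that is at least $\tau\wedge M$.

Let $S$ consist of the data of $z$ and the data whose type is not in $D$. Each vector of $\{0,\ldots,s\}^d\setminus D$ is below the types of fewer than $s$ data, so $|S|\leq n+s(s+1)^d\leq m$. Define $e$ by keeping the types on $S$ and raising every other type to an element of $\Theta$. Infinitely many data have type zero, so we can use each element infinitely often. Since $e\geq c$, it covers $z$, and Lemma~\ref{lem:supply} gives a run from $e$.

We replay this run from $c$. Each datum outside $S$ that it touches has some type $\tau\in\Theta$ in $e$. We replace it by a datum outside $S$ whose type in $c$ is at least $\tau\wedge M$. These data can be chosen distinct, because $M\geq s\,g(m)+|S|$. The entries that stand for $\omega$ remain at least $M-s\,g(m)=m$. So the replay is a run, and it ends in some $c'$.

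If the run from $e$ ends above $z$, then $c'\geq z$. Otherwise, $m$ data of $c'$ each have a type above some vector of $\{0,\ldots,s\}^d\setminus D$. Since $m\geq s(s+1)^d$, one such vector serves for $s$ of them. It belongs to $D_s(c')\setminus D$.
\end{proof}

Let $L(d,n)$ be given by Fact~\ref{fact:dickson} for this function $G$, and let $\Phi(d,n)=G^{L(d,n)+1}(n)$.

\begin{proposition}\label{prop:short}
If $c$ covers $z$, then in at most $\Phi(d,n)$ steps it reaches a configuration $c'\geq z$.
\end{proposition}
\begin{proof}
Let $L=L(d,n)+1$, $s_i=G^i(n)$ and $c_L=c$. For $i=L-1,\ldots,0$, obtain $c_i$ from $c_{i+1}$ by Lemma~\ref{lem:scale} with $s=s_i$. The lemma applies each time, since $c_{i+1}\equiv c$ still covers $z$. The total number of steps is at most $\sum_i(s_{i+1}-s_i)\leq\Phi(d,n)$.

Suppose that no $c_i$ is at least $z$. Then the sets $D^i=D_{s_i}(c_i)$ satisfy $D^0\supsetneq D^1\supsetneq\cdots\supsetneq D^L$. For $i<L$, choose $x_i\in D^i\setminus D^{i+1}$. Capping $x_i$ at $s_{i+1}$ preserves this property, so we may assume that its entries are at most $G^{i+1}(n)$. For $i<j$ we have $x_j\in D^{i+1}$, hence $x_i\not\leq x_j$. This bad sequence has length $L>L(d,n)$, a contradiction.
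\end{proof}

The bound does not depend on $c$. We use this in the next section.

\section{From Coverability to Reachability}\label{sec:reach}
Fix a net with $d$ places and two configurations $u,v$. Let $n$ exceed $\max(d,1)$ and the number of tokens in $u$, in $v$ and in each rule, and let $\Phi=\Phi(d,n)$.

\begin{proposition}\label{prop:reach}
We can decide whether $u$ covers $v$, and whether $u\equiv v$, in time elementary in $\Phi$ and the size of the input.
\end{proposition}
\begin{proof}
For coverability, Proposition~\ref{prop:short} allows us to enumerate the runs of length at most $\Phi$, up to the choice of new data. We now consider reachability. Let $S$ be the set of data of $u$ and $v$. In this proof, renamings fix $S$ pointwise.

A \emph{pump} is a configuration $w$ such that $u\equiv u+w$. A token is \emph{free} if it occurs in a pump, that is, if $u$ covers $u$ plus this token. The set of free tokens is closed under renaming, and it is computed by $d(|S|+1)$ coverability tests. Sums of pumps are pumps, so every multiset of free tokens is contained in a pump. We write $c=c^\circ+c^\bullet$, where $c^\bullet$ consists of the free tokens of $c$.

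Consider the graph on multisets of non-free tokens in which each instance $\alpha\rightleftarrows\beta$ gives edges from $x+\alpha^\circ$ to $x+\beta^\circ$, with \emph{weight} $\beta^\bullet-\alpha^\bullet$. An edge may be followed backwards, with the opposite weight. Let $\Gamma$ be the connected component of $u^\circ$. A walk of weight $W$ from $u^\circ$ to $x$ lifts to a run from $u+w$ to $x+u^\bullet+W+w$, for every large enough pump $w$. So each vertex of $\Gamma$ is $c^\circ$ for some $c\equiv u$. By Proposition~\ref{prop:short}, such a $c$ reaches some $u+w'$ within $\Phi$ steps, and $w'$ is a pump. Hence $c^\circ$ has at most $n+n\Phi$ tokens. The number $B$ of vertices of $\Gamma$ up to renaming is therefore elementary in $\Phi$, and we can list them.

We claim that $u\equiv v$ if, and only if, $v$ covers $u$ and $\Gamma$ has a walk of weight $v^\bullet-u^\bullet$ from $u^\circ$ to $v^\circ$. These conditions are clearly necessary. Conversely, the walk gives $u+w\equiv v+w$ for a pump $w$, and we have $v\equiv u+w'$ for some $w'$. Thus
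\[
u\equiv u+w\equiv v+w\equiv u+w+w'\equiv u+w'\equiv v
\]

It remains to look for the walk. The distance from $u^\circ$ is invariant under renaming, so each vertex $x$ is reached by a walk $\rho_x$ of length less than $B$. If $v^\circ$ is a vertex, the weights of the walks from $u^\circ$ to $v^\circ$ form a coset of the group $\Lambda$ of weights of closed walks at $u^\circ$. This group is closed under renaming. It is generated by the walks that follow $\rho_x$, then an edge from $x$ to $y$, then $\rho_y$ backwards. Let $\Lambda_0$ list the weights of the closed walks of length less than $2B$, up to renaming. Then $\Lambda$ is generated by the renamings of $\Lambda_0$, and we must test membership in it.

For a finitely supported $W:\A\to\Z^d$, let $\hat W$ consist of the restriction of $W$ to $S$ together with $\sum_{a\notin S}W(a)$. Let $\Delta\subseteq\Z^d$ be the group generated by the vectors $W_0(a)$ with $W_0\in\Lambda_0$ and $a\notin S$. We claim that $W\in\Lambda$ if, and only if, $W(a)\in\Delta$ for all $a\notin S$ and $\hat W$ is an integer combination of the $\hat W_0$ with $W_0\in\Lambda_0$. Necessity is clear. For sufficiency, subtract from $W_0$ its image under the transposition of $a$ with a new datum. This shows that $\delta@a-\delta@b\in\Lambda$ for all $\delta\in\Delta$ and $a,b\notin S$. After subtracting a combination of $\Lambda_0$ we have $\hat W=0$, and then $W$ is a sum of such differences. Both conditions are finite systems of linear equations over $\Z$, of size elementary in $\Phi$.
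\end{proof}

\section{Complexity of Nets and Ideals}\label{sec:main}
We can now state the main results, first for a fixed number of places.

\begin{theorem}\label{thm:fixed}
Reachability and coverability in reversible data nets with $d$ places are in $\FF_{d+O(1)}$. For every $k\geq3$, they are $\FF_k$-hard with $14k+21$ places, even when no rule involves more than three data.
\end{theorem}
\begin{proof}
The upper bound follows from Proposition~\ref{prop:reach} and Fact~\ref{fact:dickson}. The net of Section~\ref{sec:sim} has $14k+5+16$ places. By Corollary~\ref{cor:amp}, it is computed in time polynomial in $2^k$, $n$ and the size of $M$. By Lemma~\ref{lem:sim}, $M$ accepts if, and only if, $u\equiv v$, and also if, and only if, $u$ covers $v$. We conclude with Fact~\ref{fact:minsky}.
\end{proof}

\begin{theorem}\label{thm:main}
Reachability and coverability in reversible data nets are $\FF_\omega$-complete.
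\end{theorem}
\begin{proof}
The reduction above is elementary when $k$ is part of the input. For the upper bound, $\Phi(d,n)$ is a primitive recursive function of $n$ and $L(d,n)$. By Fact~\ref{fact:dickson}, the algorithm of Proposition~\ref{prop:reach} therefore runs in time $F_\omega\circ p$ for a primitive recursive $p$.
\end{proof}

With Lemma~\ref{lem:ideal} we obtain the statement for ideals.

\begin{corollary}
Over every field, membership in symmetric ideals is $\FF_\omega$-hard, and hence not primitive recursive. It is $\FF_\omega$-complete when the generators and the given polynomial are differences of two monomials.
\end{corollary}

\begin{remark}
A rule on at most three data amounts to at most six rules up to order-preserving renaming. So the lower bounds also hold for reversible nets with densely ordered data, and for ideals closed under increasing maps of the column indices.
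\end{remark}

\section{Conclusion}
Reachability in reversible Petri nets rises from ExpSpace-complete to Ackermann-complete when tokens carry unordered data. No primitive recursive algorithm can therefore decide membership in symmetric ideals. Two questions are left open:
\begin{itemize}
\item Our upper bound is for differences of monomials and unordered data. Does it extend to arbitrary symmetric ideals, or to ordered data?
\item With $d$ places, the level of the problem lies between $d/14-O(1)$ and $d+O(1)$. What is the right constant?
\end{itemize}

\end{document}
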